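# A short proof of the block-sparse Fourier transform theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cevher, Kapralov, Scarlett and Zandieh gave an adaptive sublinear-time algorithm for recovering a spectrum concentrated on $k$ blocks of width $w$. At constant accuracy and signal-to-noise ratio it takes $O(kw+k\log(1+k)\log n)$ samples, up to $\log\log$ factors. We give a short, self-contained proof of their theorem with a different algorithm. We treat each block as one vector-valued Fourier coefficient. One full measurement finds the direction of each hash bucket. After that, only one inner product per bucket is needed, and $O(k)$ samples estimate all of these at once. The proof also improves the sample bound to $O(kw+k\log n)$.

## 1. Introduction

Let $n$ and $w$ be powers of two, let $m=n/w\ge2$, and let $1\le k\le m$. Put $e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$ and $A=(-w/2,w/2]\cap\mathbb Z$. Every signal $X:\mathbb Z_n\to\mathbb C$ has a Fourier expansion
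$$X(t)=\sum_{j\in\mathbb Z_m}\sum_{a\in A}x_{j,a}\,e\big((jw+a)t/n\big).$$
We call $x$ the *spectrum* of $X$, and $x_j\in\mathbb C^A$ its $j$-th *block*. All norms are Euclidean, so $\|x\|^2$ is the average of $|X(t)|^2$. Let $H(x)$ keep the $k$ blocks of largest norm and set the others to zero. Put $\mathrm{Err}=\|x-H(x)\|$.

A *sample* is one value $X(t)$. Time is measured in the usual arithmetic model: exact operations on complex numbers, evaluations of $e(\cdot)$ and uniform random draws have unit cost.

### Previous results

The main theorem of [CKSZ] is the following. In their notation, $k=k_0$, $w=k_1$, $R=\mathrm{SNR}'$ and $\mathrm{Err}^2=k_0\mu^2$. The symbol $O^*$ hides powers of $\log\log n$, $\log\log R$ and $\log(1/\epsilon)$.

**Theorem A** ([CKSZ, Theorem 1.1, formal version]). *Suppose we are given $\epsilon\in(1/n,1/20)$, $\nu$ and $R\ge2$ such that*
$$\mathrm{Err}^2\le k\nu^2,\qquad \|x\|^2\le k\nu^2R,\qquad R\le\mathrm{poly}(n),\qquad \mathrm{Err}^2\ge\|x\|^2/\mathrm{poly}(n).$$
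*With probability at least $0.8$, an adaptive algorithm outputs $\psi$ with $\|x-\psi\|^2\le \mathrm{Err}^2+O(\epsilon k\nu^2)$, using*
$$O^*\big(k\log(1+k)\log n\,(\log R+\epsilon^{-2})+kw(\log R+\epsilon^{-4})\big)$$
*samples and time*
$$O^*\big((k\log(1+k)\log^2n+kw\log^3n)(\log R+\epsilon^{-2})+kw\,\epsilon^{-4}\log^2n\big).$$

We know of no other proof of Theorem A and no improvement of its sample bound. The closest results are these.

- With Gaussian measurements and $\Omega(n)$ time, $O(kw+k\log n)$ measurements suffice [BCDH].
- Ignoring the block structure, $O(kw\log n)$ Fourier samples suffice in sublinear time [K17]. See also [HIKP, IKP].
- The deterministic block-sparse algorithm of [BZI] is quadratic in $k$.
- The continuous multiband algorithm of [CCSW] has a sample bound equal to the total bandwidth times polylogarithmic factors.

### What is new

**Theorem 1.** *There is a randomized adaptive algorithm that, given $k$, $w$, $R\ge2$, $\epsilon\in(1/n,1)$ and sample access to any signal $X$, outputs an $O(k/\epsilon)$-block-sparse $\psi$ such that*
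$$\|x-\psi\|^2\le(1+\epsilon)\,\mathrm{Err}^2+\epsilon\|x\|^2/R$$
*with probability at least $0.9$. On every run it uses*
$$O\big((kw+k\log n)(\log R+\epsilon^{-2})\big)\ \text{samples}\quad\text{and}\quad O\big(kw\log^3n\,(\log R+\epsilon^{-2})\big)\ \text{time}.$$

Under the first two hypotheses of Theorem A, the error is at most $\mathrm{Err}^2+2\epsilon k\nu^2$. Both costs are within those of Theorem A, term by term. So Theorem 1 implies Theorem A. If $R\ge\|x\|^2/\mathrm{Err}^2$, it gives the $\ell_2/\ell_2$ guarantee $\|x-\psi\|\le(1+\epsilon)\mathrm{Err}$.

Theorem 1 removes the factor $\log(1+k)$, which [CKSZ, Appendix E.2] argue is inherent in their method. It also removes the factors hidden by $O^*$, improves $\epsilon^{-4}$ to $\epsilon^{-2}$, and needs neither $\nu$ nor the polynomial bounds. We do not revisit the separate lower bound of [CKSZ] for non-adaptive algorithms.

The proof in [CKSZ] uses flat filters to form $2w$ approximately sparse scalar signals. It controls their leakage, estimates their energies, assigns them random sparsity budgets, runs a sparse FFT on each, and prunes the resulting list. Two observations replace these steps.

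1. A block-sparse signal is *exactly* a sparse signal with vector coefficients, and one vector sample costs $w$ ordinary samples (Section 2).
2. Once the direction of each hash bucket is known, locating a block requires only the component of its bucket in that direction. A single variance computation shows that all these components can be estimated from a number of samples independent of $w$ (Section 3).

Beyond elementary probability, the proof of Theorem 1 quotes only the FFT and fast polynomial arithmetic.

**Credit.** The idea of first learning where in time to sample is due to [CKSZ]. Identity (1) below is a Cooley–Tukey step, and it is the basis of multicoset sampling [FB, ME]. Hashing along a random progression comes from [GGIMS, GMS]. The estimator in Section 3 is length-squared sampling for matrix products [DKM]. Lemma 4 is the digit-by-digit search of [HIKP, K16], also used in [CKSZ]. The outer loop follows [NT, BCDH]. The new step is to apply length-squared sampling to the learned bucket directions.

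## 2. Blocks as vector coefficients

In Sections 2–5, $Y$ is an arbitrary signal with spectrum $y$. Inner products are linear in the first argument. For $s\in\mathbb Z_m$ and $t\in\mathbb Z_n$, define vectors in $\mathbb C^A$ by
$$z(s)=\sum_{j\in\mathbb Z_m}e(js/m)\,y_j,\qquad \phi(t)=\big(e(-at/n)\big)_{a\in A}.$$
Write $t\equiv s$ for congruence modulo $m$. The Fourier expansion says that $Y(t)=\langle z(s),\phi(t)\rangle$ whenever $t\equiv s$.

Since $\langle\phi(t),\phi(t+rm)\rangle=\sum_{a\in A}e(ar/w)$, the $w$ vectors $\phi(t)/\sqrt w$ with $t\equiv s$ form an orthonormal basis. Hence, for every $s$ and every $v\in\mathbb C^A$,
$$z(s)=\operatorname*{avg}_{t\equiv s}Y(t)\phi(t),\qquad \operatorname*{avg}_{t\equiv s}|\langle\phi(t),v\rangle|^2=\|v\|^2.\tag{1}$$

We hash the blocks into $B$ buckets, where $B$ is a power of two. For odd $\sigma\in\mathbb Z_m$ and any $\alpha\in\mathbb Z_m$, define the *grid*
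$$G(\alpha)=\{(i,t):0\le i<B,\ t\in\mathbb Z_n,\ t\equiv\alpha+\sigma i\}.$$
It has $Bw$ elements. The value of bucket $b\in\mathbb Z_B$ is the vector
$$U_b(\alpha)=\frac1B\sum_{i=0}^{B-1}e(-ib/B)\,z(\alpha+\sigma i)=\operatorname*{avg}_{(i,t)\in G(\alpha)}e(-ib/B)\,Y(t)\phi(t).\tag{2}$$
With $D(\theta)=\frac1B\sum_{i=0}^{B-1}e(i\theta)$, the definition of $z$ gives
$$U_b(\alpha)=\sum_{l\in\mathbb Z_m}D(\sigma l/m-b/B)\,e(l\alpha/m)\,y_l.$$
Block $j$ is assigned to the bucket $h(j)$ obtained by rounding $B\sigma j/m$ to the nearest integer modulo $B$. Define its gain $g_j$ and noise $\xi_j$ by
$$g_j=D(\sigma j/m-h(j)/B),\qquad U_{h(j)}(\alpha)=g_j\,e(j\alpha/m)\,y_j+\xi_j(\alpha).\tag{3}$$

**Lemma 2 (hashing).** *We always have $|g_j|^2\ge2/5$. If $\sigma$ is a uniform odd residue and $\alpha$ is uniform and independent of $\sigma$, then*
$$\Pr[h(l)=h(j)]\le\frac4B\quad(l\ne j),\qquad \mathbb E\|\xi_j(\alpha)\|^2\le\frac8B\|y\|^2.$$

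*Proof.* Let $d(\theta)$ be the distance from $\theta$ to $\mathbb Z$. From $|D(\theta)|=|\sin\pi B\theta|/(B|\sin\pi\theta|)$ we get
$$|D(\theta)|\le\min\Big\{1,\frac1{2B\,d(\theta)}\Big\},\qquad |D(\theta)|\ge\frac2\pi\ \text{ if }d(\theta)\le\frac1{2B}.$$
The second bound gives $|g_j|^2\ge4/\pi^2>2/5$.

Fix $l\ne j$ and put $\tau=d(\sigma(l-j)/m)$. Let $q\ge2$ be the order of $l-j$ in $\mathbb Z_m$. Modulo $1$, the number $\sigma(l-j)/m$ is uniform over the $q/2$ odd multiples of $1/q$. At most $2\theta q$ of these lie within $\theta$ of zero, so $\Pr[\tau\le\theta]\le4\theta$ for all $\theta\ge0$. A collision forces $\tau\le1/B$, which gives the collision bound.

Let $\gamma_l=|D(\sigma l/m-h(j)/B)|\le1$. If $\tau\ge1/B$, the argument of $D$ is at distance at least $\tau-1/(2B)\ge\tau/2$ from $\mathbb Z$. So $\gamma_l\le1/(B\tau)$ in all cases, and
$$\mathbb E\gamma_l^2=\int_0^1\Pr[\gamma_l^2>\lambda]\,d\lambda\le\int_0^1\frac{4}{B\sqrt\lambda}\,d\lambda=\frac8B.$$
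Finally, orthogonality of characters gives $\mathbb E_\alpha\|\xi_j(\alpha)\|^2=\sum_{l\ne j}\gamma_l^2\|y_l\|^2$. ∎

## 3. Probing all buckets at once

Finding $j$ from (3) takes about $\log m$ values of $\alpha$, and we cannot afford $Bw$ samples for each. We therefore measure only one component of each bucket.

Fix $\sigma$ and unit vectors $v_b\in\mathbb C^A$ for $b\in\mathbb Z_B$. Put
$$\rho(t)=\frac1B\sum_b|\langle\phi(t),v_b\rangle|^2.$$
By (1), $\rho$ has average $1$ on every residue class modulo $m$. So $\rho(t)/(Bw)$ is a probability distribution on every grid $G(\alpha)$.

A **probe at $\alpha$** draws $M$ independent pairs $(i,t)$ from this distribution. For every $b$, it returns the mean $u_b(\alpha)$ of the $M$ values
$$F_b(i,t)=e(-ib/B)\,Y(t)\,\frac{\langle\phi(t),v_b\rangle}{\rho(t)}.$$
The same $M$ samples of $Y$ serve all buckets.

**Lemma 3 (probing).** *For each $\alpha$, we have $\mathbb E\,u_b(\alpha)=\langle U_b(\alpha),v_b\rangle$. Let $V_b$ be the variance of $u_b(\alpha)$ at fixed $\alpha$, averaged over $\alpha\in\mathbb Z_m$. Then*
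$$\sum_bV_b\le\frac BM\|y\|^2.$$

*Proof.* The mean follows from (2), since $\langle\phi(t),v_b\rangle=0$ wherever $\rho(t)=0$. By the definition of $\rho$, we have $\sum_b|F_b(i,t)|^2=B|Y(t)|^2/\rho(t)$. Hence
$$\sum_b\operatorname{Var}u_b(\alpha)\le\frac1M\,\mathbb E\sum_b|F_b|^2\le\frac BM\operatorname*{avg}_{(i,t)\in G(\alpha)}|Y(t)|^2.$$
Averaging over $\alpha$ makes $t$ uniform in $\mathbb Z_n$, and Parseval's identity finishes the proof. ∎

## 4. Decoding one tone

**Lemma 4.** *Let $0<\delta\le1/2$. There is a decoder that queries a randomized oracle $u:\mathbb Z_m\to\mathbb C$ at $O(\log(m/\delta))$ random points chosen in advance, runs in time $O(\delta^{-1}\log^2(m/\delta))$, and outputs an element of $\mathbb Z_m$. Suppose that each answer uses fresh randomness, and that for some $c\in\mathbb C$, some $j\in\mathbb Z_m$ and uniform $\alpha$,*
$$\mathbb E\,|u(\alpha)-c\,e(j\alpha/m)|^2<|c|^2/200.$$
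*Then the output is $j$ with probability at least $1-\delta$.*

*Proof.* Let $\Lambda$ be the least power of two that is at least $\delta^{-1}\log_2m$. At level $\ell=1,\dots,\lceil\log_\Lambda m\rceil$ we determine $j$ modulo $q=\min\{\Lambda^\ell,m\}$. The candidates are the at most $\Lambda$ residues $j'$ modulo $q$ that extend the answer of the previous level.

Run $N=\lceil40\ln\Lambda\rceil$ independent tests. A test draws uniform $\alpha\in\mathbb Z_m$ and $\beta\in\mathbb Z_q$ and makes two queries. Candidate $j'$ *passes* if
$$u(\alpha+\beta m/q)\,\overline{u(\alpha)}\,e(-j'\beta/q)\tag{4}$$
is nonzero and has argument in $(-\pi/4,\pi/4)$. Choose a candidate that passes the most tests.

Suppose the earlier levels were correct. Each query point is uniform. By Markov's inequality, with probability at least $1-2\cdot9/200=0.91$ both answers are within $|c|/3$ of their noiseless values. Since $\arcsin(1/3)<\pi/8$, the argument of (4) then differs from that of $e((j-j')\beta/q)$ by less than $\pi/4$. So the correct candidate passes with probability at least $0.91$.

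For a wrong candidate, $e((j-j')\beta/q)$ is uniform on a group of roots of unity that contains $-1$. Its real part is nonpositive with probability at least $1/2$. So a wrong candidate passes with probability at most $0.5+0.09=0.59$.

By Hoeffding's inequality, a given wrong candidate ties or beats the correct one with probability at most $\exp(-0.32^2N/2)\le\Lambda^{-2}$. A union bound over candidates and levels gives failure probability at most $(\log_2m)/\Lambda\le\delta$.

There are $2N\lceil\log_\Lambda m\rceil=O(\log m+\log\Lambda)$ queries, and each test takes time $O(\Lambda)$. ∎

## 5. One round

Let $\delta\le1/2$ be a power of two. Let $B$ be the least power of two that is at least $k/\delta$, and put $M=B/\delta$.

> **Round$(Y,\delta)$**
>
> 1. *Learn directions.* Draw a uniform odd $\sigma$ and a uniform $\alpha_0$. Read $Y$ on all of $G(\alpha_0)$. For each $b$, set $v_b=U_b(\alpha_0)/\|U_b(\alpha_0)\|$, or any unit vector if $U_b(\alpha_0)=0$.
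> 2. *Locate.* Draw the query points of Lemma 4 and make an independent probe at each. For every $b$, run the decoder on the answers $u_b$. Let $L$ be the set of outputs, so $|L|\le B$.
> 3. *Estimate.* Hash again with $M$ buckets and fresh $\sigma',\alpha'$, reading the whole grid. With primes denoting this second hashing, return
> $$\tilde y_j=\frac{U'_{h'(j)}(\alpha')}{g'_j\,e(j\alpha'/m)}\quad(j\in L),\qquad \tilde y_j=0\quad(j\notin L).$$

**Proposition 5.** *For every fixed $S\subseteq\mathbb Z_m$ with $|S|\le2k$,*
$$\|y-\tilde y\|^2\le\sum_{j\notin S}\|y_j\|^2+\Delta,\qquad\text{where }\Delta\ge0\text{ and }\ \mathbb E\Delta\le2^{15}\delta\|y\|^2.$$

*Proof.* The inequality holds with
$$\Delta=\sum_{j\in L}\|y_j-\tilde y_j\|^2+\sum_{j\in S\setminus L}\|y_j\|^2.$$
We bound $\mathbb E\Delta$ in three parts.

*Estimation error.* The second hashing is independent of $L$. By (3) and Lemma 2, the first sum has expectation at most $B\cdot\frac52\cdot\frac8M\|y\|^2=20\delta\|y\|^2$.

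*Collisions.* Call $j\in S$ *isolated* if $h(l)\ne h(j)$ for all other $l\in S$. By Lemma 2, each $j\in S$ fails to be isolated with probability at most $8k/B\le8\delta$. Such blocks contribute at most $8\delta\|y\|^2$ to $\mathbb E\Delta$.

*Isolated blocks.* Condition on $\sigma$ and $\alpha_0$. This fixes the directions $v_b$ and the set of isolated blocks. For an isolated $j$, put
$$b=h(j),\qquad c_j=g_j\langle y_j,v_b\rangle,\qquad N_j=\mathbb E_\alpha\|\xi_j(\alpha)\|^2.$$
By (3) and Lemma 3, the probe $u_b(\alpha)$ has mean $c_je(j\alpha/m)+\langle\xi_j(\alpha),v_b\rangle$. So for uniform $\alpha$,
$$\mathbb E\,|u_b(\alpha)-c_je(j\alpha/m)|^2\le V_b+N_j.\tag{5}$$
By (3) again, the vector $g_je(j\alpha_0/m)y_j$ is within $\|\xi_j(\alpha_0)\|$ of the line $\mathbb Cv_b$. Its projection on that line has length $|c_j|$. By Pythagoras,
$$\tfrac25\|y_j\|^2\le|c_j|^2+\|\xi_j(\alpha_0)\|^2.\tag{6}$$

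If $|c_j|^2>200(V_b+N_j)$, then (5) and Lemma 4 show that $j\in L$ with probability at least $1-\delta$. Otherwise (6) bounds $\|y_j\|^2$. In both cases,
$$\|y_j\|^2\Pr[j\notin L\mid\sigma,\alpha_0]\le\delta\|y_j\|^2+500\big(V_{h(j)}+N_j+\|\xi_j(\alpha_0)\|^2\big).$$
Sum this over the isolated $j$. Their buckets are distinct, so Lemma 3 gives $\sum V_{h(j)}\le\delta\|y\|^2$. Now average over $\sigma$ and $\alpha_0$. Lemma 2 gives
$$\mathbb E\sum_{j\in S}\big(N_j+\|\xi_j(\alpha_0)\|^2\big)\le2k\cdot\frac{16}B\|y\|^2\le32\delta\|y\|^2.$$
Altogether, $\mathbb E\Delta\le(20+8+1+500\cdot33)\,\delta\|y\|^2\le2^{15}\delta\|y\|^2$. ∎

We will run a round on a residual $Y=X-X_\chi$, where $X_\chi$ is the signal with a known spectrum $\chi$.

**Lemma 6 (cost).** *Suppose $\chi$ has at most $k$ nonzero blocks and $1/\delta=O(n)$. Then Round$(X-X_\chi,\delta)$ uses $O(\delta^{-2}k(w+\log n))$ samples of $X$ and $O(\delta^{-2}kw\log^3n)$ time.*

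*Proof.* The three steps take $Bw$, $O(M\log n)$ and $Mw$ samples, and $M=O(k/\delta^2)$. This gives the sample bound.

For the time, note that $e(a(s+rm)/n)=e(as/n)\,e(ar/w)$. So one FFT of length $w$ computes an average of the form $\operatorname{avg}_{t\equiv s}Q_t\phi(t)$. One such FFT also evaluates a trigonometric polynomial with $O(w)$ terms at all $t\equiv s$. We claim that each task below takes time $O(Bw\log^2n)$ on a grid $G(\alpha)$.

*(a) Evaluating (2) for all $b$, with any array $Q_{i,t}$ in place of $Y(t)$.* Use one FFT of length $w$ for each $i$, and then one FFT of length $B$ for each coordinate.

*(b) Evaluating $\rho$ on the grid.* The function $\rho$ is a trigonometric polynomial with frequencies in $(-w,w)$. Its coefficients come from $B$ convolutions of length $O(w)$. Evaluate it on each of the $B$ residue classes.

*(c) Evaluating $X_\chi$ on the grid.* For $(i,t)\in G(\alpha)$ we have $X_\chi(t)=\langle p_i,\phi(t)\rangle$, where $p_i=\sum_je(j(\alpha+\sigma i)/m)\chi_j$. So it suffices to find $p_0,\dots,p_{B-1}$. As formal power series,
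$$\sum_{i\ge0}p_iZ^i=\sum_{j:\,\chi_j\ne0}\frac{e(j\alpha/m)\,\chi_j}{1-e(\sigma j/m)Z}.$$
Multiplying polynomials of degree $d$, and inverting a power series with constant term $1$ to order $d$, each take $O(d\log d)$ operations [GG, Chapters 8–9]. In each of the $w$ coordinates, add the at most $k\le B$ fractions along a balanced binary tree and expand the result to order $B$. This costs $O(B\log^2B)$ per coordinate.

A probe uses (b) and draws its $M$ pairs by binary search in the prefix sums of $\rho$. It uses (c) to obtain $Y$ at those pairs. It then applies (a) to the array
$$Q_{i,t}=\frac{Bw}{M}\cdot\frac{Y(t)}{\rho(t)}\cdot\#\{\text{draws equal to }(i,t)\},$$
with $Q_{i,t}=0$ at pairs not drawn, and takes inner products with the $v_b$. So a probe takes time $O(Bw\log^2n+M\log n)$, and there are $O(\log n)$ probes.

The $B$ decoders take time $O(M\log^2n)$ in total. Steps 1 and 3 take time $O(Mw\log^2n)$ by (a) and (c). The sum is $O(Mw\log^3n)$. ∎

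## 6. Proof of Theorem 1

Let $T=\lceil\log_2R\rceil$, and let $\delta_*$ be the largest power of two that is at most $2^{-23}\epsilon$. The algorithm sets $\chi^0=0$, computes
$$\chi^{r+1}=H\big(\chi^r+\mathrm{Round}(X-X_{\chi^r},\,2^{-19})\big)\qquad(0\le r<T),$$
and outputs
$$\psi=\chi^T+\mathrm{Round}(X-X_{\chi^T},\,\delta_*).$$
Each round uses fresh randomness. Lemma 6 gives the sample and time bounds, since applying $H$ only requires sorting $O(k)$ block norms. The output has $O(k/\epsilon)$ nonzero blocks.

Fix any $k$-block-sparse $\chi$, and let $\chi^+=\chi+\mathrm{Round}(X-X_\chi,\delta)$. Apply Proposition 5 to $y=x-\chi$, with $S$ the union of the block supports of $\chi$ and $H(x)$. Outside $S$, the vector $y$ agrees with $x-H(x)$. Therefore
$$\|x-\chi^+\|^2\le\mathrm{Err}^2+\Delta,\qquad\Delta\ge0,\qquad\mathbb E\Delta\le2^{15}\delta\|x-\chi\|^2.\tag{7}$$
Since $H(\chi^+)$ is a closest $k$-block-sparse vector to $\chi^+$,
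$$\|x-H(\chi^+)\|\le\|x-\chi^+\|+\|\chi^+-H(x)\|\le2\|x-\chi^+\|+\mathrm{Err}.$$
So $\|x-H(\chi^+)\|^2\le8\|x-\chi^+\|^2+2\,\mathrm{Err}^2$. With $\delta=2^{-19}$, inequality (7) now gives
$$\mathbb E\|x-\chi^{r+1}\|^2\le10\,\mathrm{Err}^2+\tfrac12\,\mathbb E\|x-\chi^r\|^2.$$
By induction, $\mathbb E\|x-\chi^T\|^2\le20\,\mathrm{Err}^2+\|x\|^2/R$.

Applying (7) to the last round gives $\|x-\psi\|^2\le\mathrm{Err}^2+\Delta$, where
$$\mathbb E\Delta\le2^{-8}\epsilon\big(20\,\mathrm{Err}^2+\|x\|^2/R\big)\le\frac\epsilon{10}\big(\mathrm{Err}^2+\|x\|^2/R\big).$$
By Markov's inequality, $\Delta\le\epsilon(\mathrm{Err}^2+\|x\|^2/R)$ with probability at least $0.9$. ∎

**Remark (approximate subtraction).** The exact power series in Lemma 6(c) keeps error terms out of the proof, but it is not numerically stable. One may instead use a nonuniform FFT, as [CKSZ] do. The algorithm of [DR] evaluates a sum $\sum_jc_je(i\theta_j)$ of at most $B$ terms at $i=0,\dots,B-1$, with error at most $\zeta\sum_j|c_j|$, in time $O(B\log(B/\zeta))$.

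Take $\zeta=(nMR)^{-1/2}$. Then each computed value of $Y$ has error at most $\eta=\|\chi\|/\sqrt{MR}$. Define the buckets and probes from the computed values. Each $U_b$ moves by at most $\eta$, so Lemmas 2 and 3 hold with $\|y\|^2$ replaced by
$$2\|y\|^2+2M\eta^2\le4\big(\|y\|^2+\|x\|^2/R\big).$$
Proposition 5 and (7) inherit this replacement, and the iteration changes only in its constants. For $R\le\mathrm{poly}(n)$, each of the tasks (a)–(c) now costs $O(Bw\log n)$, so the total time becomes $O(kw\log^2n\,(\log R+\epsilon^{-2}))$.
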